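\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage{algorithm,algorithmic}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\etabf}{\boldsymbol{\eta}}
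\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convergence of Generalized Expectation Consistent Inference: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main convergence theorem of Fletcher, Sahraee-Ardakan, Rangan and Schniter
concerns generalized expectation consistent (GEC) inference with smooth, strongly
convex penalties. After a warm start, the maximum a posteriori estimates stay at
the minimizer and the precisions converge to a unique fixed point. We give a short,
self-contained proof, based on writing each updated precision as the minimum of a
quadratic form. A single argument covers vector-valued, uniform and block uniform
diagonalization, and it yields a geometric rate independent of the dimension.
We also show that the original guarantee for the warm start is false, and repair it
without losing any starting point of the main theorem.
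\end{abstract}

\section{Introduction}

Suppose that a vector $\xbf\in\R^N$ has posterior density proportional to
$\exp[-f_1(\xbf)-f_2(\xbf)]$, and that we seek its \emph{maximum a posteriori}
(MAP) estimate
\begin{equation}\label{eq:map}
  \xh=\argmin_{\xbf}\,[f_1(\xbf)+f_2(\xbf)].
\end{equation}
The \emph{generalized expectation consistent} (GEC) algorithm of Fletcher et al.\
\cite{FSRS} does so by handling the two penalties in turn. It extends a method of
Opper and Winther \cite{OW} and is closely related to \emph{vector approximate
message passing} \cite{VAMP}. Its state consists of first-order terms $\rbf_i$ and
second-order terms, or precisions, $\gam_i$.

The convergence analysis in \cite{FSRS} culminates in Theorem~5 of that paper, which
considers a run in two stages. The first stage is a warm start with the precisions
frozen, and the second stage lets them adapt. The theorem says that the estimates
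equal $\xh$ throughout the second stage, and that the precisions converge to a unique
fixed point. Its proof checks four properties of the precision update separately and
then invokes Yates's theory of interference functions \cite{Yates}. Arguments by
monotonicity and scaling were used earlier for Gaussian turbo decoding by
Rusmevichientong and Van Roy \cite{RVR}, and later for Gaussian belief propagation
by Du et al.\ \cite{Du}.

This paper makes three contributions.
\begin{itemize}
\item \textbf{A short proof:}
We prove both conclusions of \cite[Thm.~5]{FSRS} from first principles
(Theorem~\ref{thm:main}). The Cauchy--Schwarz inequality expresses each new precision
as a minimum. Using the minimizer for one input as a trial point for another shows
that relative differences shrink by a fixed factor. The precision update is never
differentiated, and no theorem on monotone maps is needed.

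\item \textbf{Rate and generality:}
The same lines give an explicit rate that depends only on the condition numbers of
the penalties. They also cover block uniform diagonalization, which \cite{FSRS}
introduces for generalized linear models but does not include in its Theorem~5.

\item \textbf{Correction to the warm start:}
Theorem~4 of \cite{FSRS}, quoted in the statement of Theorem~5, claims that the first
stage converges for arbitrary frozen precisions. This fails already for $N=1$. We show
that it converges for all penalties in the class exactly when the two frozen precisions
are equal (Theorem~\ref{thm:frozen}). Taking them equal still produces every starting
point of the second stage.
\end{itemize}

\section{The GEC Algorithm}

\subsection{Estimation and Diagonalization}

As in \cite{FSRS}, ``$.$'' and ``$./$'' denote componentwise product and quotient,
and $\Gam=\Diag(\gam)$, with matching subscripts. Inequalities are componentwise for
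vectors and in the semidefinite order for symmetric matrices. The hypothesis on the
penalties is that of \cite[Thm.~5]{FSRS}.

\begin{assumption}\label{as:convex}
For $i=1,2$, the penalty $f_i$ is twice differentiable, and there are constants
$0<a_i\le b_i$ with $a_i\Ibf\le\nabla^2f_i(\xbf)\le b_i\Ibf$ for all $\xbf$.
\end{assumption}

The minimizer $\xh$ in \eqref{eq:map} then exists and is the only zero of
$\nabla f_1+\nabla f_2$.

\paragraph*{\bf Estimation}
For $\gam>0$, the MAP estimation functions are
\[
  \gbf_i(\rbf,\gam):=\argmin_{\xbf}\Big[f_i(\xbf)
  +\frac12\sum_{n=1}^N\gamma_n(x_n-r_n)^2\Big].
\]
By strong convexity,
\begin{equation}\label{eq:opt}
  \xbf=\gbf_i(\rbf,\gam)\iff\nabla f_i(\xbf)=\gam.(\rbf-\xbf).
\end{equation}
Implicit differentiation of this equation gives
\begin{equation}\label{eq:jac}
  [\partial\gbf_i(\rbf,\gam)/\partial\rbf]\,\Gam^{-1}
  =[\nabla^2f_i(\xbf)+\Gam]^{-1}.
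\end{equation}

\paragraph*{\bf Diagonalization}
A diagonalization $\dbf$ is an affine map from $N\times N$ matrices to $\R^N$.
Partition $\{1,\dots,N\}$ into blocks, and let $B(n)$ be the block containing $n$.
The \emph{block uniform} diagonalization is
\begin{equation}\label{eq:block}
  [\dbf(\Qbf)]_n:=\frac{1}{|B(n)|}\sum_{m\in B(n)}Q_{mm}.
\end{equation}
Singleton blocks give the \emph{vector-valued} diagonalization, and a single block
gives the \emph{uniform} one.

Call $\gam$ \emph{admissible} if it is positive and constant on each block. In the
vector-valued case, every positive vector is admissible. In the uniform case,
admissibility is the convention of \cite[Sec.~VI, App.~B]{FSRS} that a precision
vector has identical components.

\subsection{Algorithm Description}

Algorithm~\ref{algo} restates GEC. It is defined for as long as the precisions remain
positive. We call one pass through lines \ref{line:x}--\ref{line:r} a \emph{half-step}.
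By \emph{frozen GEC} we mean the variant that holds $\gam_1,\gam_2>0$ and
$\etabf_1=\etabf_2=\gam_1+\gam_2$ constant, and executes only lines \ref{line:x}
and \ref{line:r} in each half-step.

\begin{algorithm}[t]
\caption{GEC \cite{FSRS}}\label{algo}
\begin{algorithmic}[1]
\REQUIRE Initial values $\rbf_1$ and $\gam_1>0$.
\LOOP
  \FOR{$(i,j)=(1,2)$, then $(2,1)$}
    \STATE $\xh_i\gets\gbf_i(\rbf_i,\gam_i)$ \label{line:x}
    \STATE $\Qbf_i\gets[\partial\gbf_i(\rbf_i,\gam_i)/\partial\rbf_i]\,\Gam_i^{-1}$
      \label{line:Q}
    \STATE $\etabf_i\gets\one./\dbf(\Qbf_i)$
    \STATE $\gam_j\gets\etabf_i-\gam_i$
    \STATE $\rbf_j\gets(\etabf_i.\xh_i-\gam_i.\rbf_i)./\gam_j$ \label{line:r}
  \ENDFOR
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\section{Fixed Points of the First-Order Terms}

One observation identifies the warm start and also explains why the estimates do not
move afterwards.

\begin{lemma}\label{lem:fix}
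Let Assumption~\ref{as:convex} hold, and use the MAP estimation functions.
\begin{enumerate}[(a)]
\item In GEC, frozen or not, an estimate $\xh_i$ equals the next estimate $\xh_j$
if and only if $\xh_i=\xh$.
\item Frozen GEC has exactly one fixed point. There $\xh_1=\xh_2=\xh$ and
\begin{equation}\label{eq:warm}
  \rbf_1=\xh+\nabla f_1(\xh)./\gam_1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\etabf_i=\gam_i+\gam_j$, line~\ref{line:r} and \eqref{eq:opt} give
\[
  \gam_j.(\rbf_j-\xh_i)=-\gam_i.(\rbf_i-\xh_i)=-\nabla f_i(\xh_i).
\]
By \eqref{eq:opt} again, $\gbf_j(\rbf_j,\gam_j)=\xh_i$ exactly when
$\nabla f_j(\xh_i)=-\nabla f_i(\xh_i)$. This is (a).

At a fixed point, line~\ref{line:r} says that both $\xh_1$ and $\xh_2$ equal
$(\gam_1.\rbf_1+\gam_2.\rbf_2)./(\gam_1+\gam_2)$. So both equal $\xh$ by (a), and
\eqref{eq:opt} gives \eqref{eq:warm}. Conversely, starting from \eqref{eq:warm}, every
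estimate is $\xh$ by (a), so \eqref{eq:opt} forces $\rbf_1$ to keep its value.
\end{proof}

\section{Convergence of the First-Order Terms with Frozen Precisions}

The warm start need not reach this fixed point. Take $N=1$ and
\[
  f_1(x)=\tfrac92x^2,\quad f_2(x)=\tfrac12x^2,\quad\gamma_1=9,\quad\gamma_2=1.
\]
The half-steps of frozen GEC are $r_2\gets-4r_1$ and $r_1\gets\frac49r_2$. Each
iteration multiplies $r_1$ by $-16/9$, so the run diverges from every $r_1\ne0$.
This contradicts \cite[Thm.~4]{FSRS}. The proof there uses the inequality
\[
  |\gamma_2-q_1|\,|\gamma_1-q_2|<(\gamma_1+q_1)(\gamma_2+q_2)
\]
for positive numbers, which with $q_i=f_i''$ here reads $64<36$.

The next theorem says exactly which precisions are safe. We state part (a) for the
general estimation functions of \cite[Thm.~4]{FSRS}.

\begin{theorem}\label{thm:frozen}
Fix $\gam_1,\gam_2>0$.
\begin{enumerate}[(a)]
\item Let $\gam_1=\gam_2$. Suppose that each $\gbf_i(\cdot,\gam_i)$ is differentiable,
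and that for all $\rbf_i$ the matrix $\Qbf_i$ of line~\ref{line:Q} is symmetric with
\begin{equation}\label{eq:Qbnd}
  a_i\Ibf+\Gam_i\le\Qbf_i^{-1}\le b_i\Ibf+\Gam_i,
\end{equation}
where $0<a_i\le b_i$ are constants. Then frozen GEC converges from every start to a
unique fixed point.
\item If $\gam_1\ne\gam_2$, there are quadratic penalties satisfying
Assumption~\ref{as:convex} for which frozen GEC with MAP estimation diverges from
almost every start.
\end{enumerate}
\end{theorem}
\begin{proof}
The argument is in Appendix~\ref{app:frozen}.
\end{proof}

By \eqref{eq:jac}, the MAP estimation functions satisfy \eqref{eq:Qbnd} under
Assumption~\ref{as:convex}. By continuity, a convergent warm start can only end at
\eqref{eq:warm}, and this point does not depend on $\gam_2$. Only $\rbf_1$ and
$\gam_1$ are passed to the second stage. Hence every initialization contemplated in
\cite[Thm.~5]{FSRS} is obtained, with guaranteed convergence, by freezing $\gam_2$ at
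the value of $\gam_1$.

\section{Convergence of the Second-Order Terms}

We can now state the main theorem. Put $\Pbf_i:=\nabla^2f_i(\xh)$ and
$\rho_i:=1-a_i/b_i\in[0,1)$, and define
\begin{equation}\label{eq:G}
  G_i(\gam):=\one./\dbf\big((\Pbf_i+\Gam)^{-1}\big)-\gam.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:convex} hold, and use the MAP estimation functions. Take any
$\gam_1^0,\gam_2^0>0$, and let $\rbf_1^0$ be the fixed point of frozen GEC with these
precisions. Run Algorithm~\ref{algo} from $(\rbf_1^0,\gam_1^0)$.
\begin{enumerate}[(a)]
\item For any diagonalization, every estimate $\xh_i$ produced equals the unique
minimizer $\xh$ of \eqref{eq:map}.
\item Let $\dbf$ be vector-valued, uniform or block uniform, and let $\gam_1^0$ be
admissible. Then the precisions stay admissible and converge to the unique admissible
solution of
\[
  \gam_2^*=G_1(\gam_1^*),\qquad\gam_1^*=G_2(\gam_2^*).
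\]
Moreover, the value $\gam_1^k$ after $k\ge1$ iterations satisfies
\begin{equation}\label{eq:rate}
  \|\gam_1^k-\gam_1^*\|_\infty\le b_2\Big(\frac{b_2}{a_2}-1\Big)(\rho_1\rho_2)^{k-1}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The argument is in Appendix~\ref{app:main}.
\end{proof}

In the uniform case, the convention that $\gam_1^0$ has identical components cannot be
dropped. An iteration adds the constant vector $\etabf_2-\etabf_1$ to $\gam_1$, so any
initial differences between components would persist, and the limit could not be unique.

\section{Relation to Earlier Proofs}

The proof of part (b) in \cite[App.~E]{FSRS} is written out for vector-valued
diagonalization. It obtains nonnegativity and a scaling inequality from matrix
comparisons, monotonicity by differentiating a matrix inverse, and boundedness from a
limit as $\gam\to\infty$. Existence, uniqueness and convergence are then taken from
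\cite{Yates}. In Appendix~\ref{app:main}, the identity \eqref{eq:min} replaces the four
verifications, and iterating the inequality \eqref{eq:shrink} replaces the cited theory.
Part (a) rests on the same optimality conditions as in \cite{FSRS}. Stating
Lemma~\ref{lem:fix}(a) as an equivalence lets one computation serve for both the warm
start and the induction.

The ingredients have precedents. For singleton blocks, \eqref{eq:min} is the classical
variational description of a Schur complement \cite{AT}. Comparing positive vectors by
their ratios is the idea behind Thompson's metric \cite{Thompson}, which \cite{Du}
applies to Gaussian belief propagation. Given a fixed point, geometric convergence is
known for minima of finitely many positive affine maps \cite{HY} and for positive
concave maps \cite{PC}. An inequality of the form \eqref{eq:shrink} appears in the proof
of \cite[Prop.~1]{PC}, with a constant obtained by compactness. What we add is the
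observation that the GEC update has the form \eqref{eq:min} for all three
diagonalizations. The invariant set and the contraction factor can both be read off
from it, so none of these results has to be invoked.

Finally, frozen GEC with equal precisions is Peaceman--Rachford splitting
\cite{LM}, as noted in \cite{Manoel}. Theorem~\ref{thm:frozen}(a) is the familiar
contraction property of that method \cite{GB}, and our proof is the Jacobian argument of
\cite[App.~D]{FSRS} restricted to a case where it is valid. For unequal scalar precisions,
Gerbelot et al.\ \cite{GAK} bound the Lipschitz constants of the half-steps and obtain
convergence by adding a sufficiently large ridge penalty.

\appendices

\section{Proof of Theorem~\ref{thm:frozen}}\label{app:frozen}

For (a), write $\gam$ for the common precision. A half-step is
$\rbf_j\gets2\gbf_i(\rbf_i,\gam)-\rbf_i$. In the coordinates $\Gam^{1/2}\rbf$, its
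Jacobian is the symmetric matrix $2\Gam^{1/2}\Qbf_i\Gam^{1/2}-\Ibf$. By \eqref{eq:Qbnd},
this lies between the diagonal matrices with entries
\[
  \frac{\gamma_n-b_i}{\gamma_n+b_i}\qquad\text{and}\qquad
  \frac{\gamma_n-a_i}{\gamma_n+a_i}.
\]
These entries are constants in $(-1,1)$. Both half-steps are therefore contractions in
the same Euclidean norm, and so is their composition. The contraction principle gives (a).

For (b), take $f_i(\xbf)=p_i\|\xbf\|^2/2$ with $p_i>0$, and choose $n$ with
$\gamma_{1n}\ne\gamma_{2n}$. A half-step reads
\[
  \gamma_{jn}r_{jn}\gets\frac{\gamma_{jn}-p_i}{\gamma_{in}+p_i}\,\gamma_{in}r_{in},
\]
so a full iteration multiplies $r_{1n}$ by
\[
  \frac{(\gamma_{2n}-p_1)(\gamma_{1n}-p_2)}{(\gamma_{1n}+p_1)(\gamma_{2n}+p_2)}.
\]
This factor tends to $-\gamma_{1n}/\gamma_{2n}$ as $(p_1,p_2)\to(\infty,0)$, and to
$-\gamma_{2n}/\gamma_{1n}$ as $(p_1,p_2)\to(0,\infty)$. One of the limits is below $-1$.
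For suitable $p_1,p_2>0$, the run thus diverges whenever $r_{1n}\ne0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The first estimate is $\xh$ by Lemma~\ref{lem:fix}(b), and so is every later one by
Lemma~\ref{lem:fix}(a). This proves (a). By \eqref{eq:jac}, the precision update is
therefore $\gam_j\gets G_i(\gam_i)$. We prove (b) in three steps.

\paragraph*{\bf The update is a minimum}
Fix $i$, an index $n$ and an admissible $\gam$, and put $\Qbf=(\Pbf_i+\Gam)^{-1}$.
For $N\times N$ matrices, write $\ip{\Ubf}{\Vbf}=\Tr(\Ubf^{\mathsf T}\Vbf)$. Let $\Ebf$
be the diagonal matrix with entries $|B(n)|^{-1/2}$ on $B(n)$ and zero elsewhere. Then
\[
  \ip{\Ebf}{\Ebf}=1,\quad\Gam\Ebf=\gamma_n\Ebf,\quad
  [\dbf(\Qbf)]_n=\ip{\Ebf}{\Qbf\Ebf}.
\]
By Cauchy--Schwarz,
$\ip{\Ebf}{\Vbf}^2\le\ip{\Ebf}{\Qbf\Ebf}\ip{\Vbf}{\Qbf^{-1}\Vbf}$, with equality when
$\Vbf$ is a multiple of $\Qbf\Ebf$. So $1/[\dbf(\Qbf)]_n$ is the minimum of
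$\ip{\Vbf}{(\Pbf_i+\Gam)\Vbf}$ over $\Vbf=\Ebf+\Wbf$ with $\Wbf\perp\Ebf$. For such
$\Vbf$ we have $\ip{\Vbf}{\Gam\Vbf}=\gamma_n+\ip{\Wbf}{\Gam\Wbf}$, and the term
$\gamma_n$ cancels the one subtracted in \eqref{eq:G}:
\begin{multline}\label{eq:min}
  [G_i(\gam)]_n=\min_{\Wbf\perp\Ebf}
  \big[\ip{\Ebf+\Wbf}{\Pbf_i(\Ebf+\Wbf)}\\+\ip{\Wbf}{\Gam\Wbf}\big].
\end{multline}

\paragraph*{\bf Relative differences shrink}
Call this minimum $h$. The first term in \eqref{eq:min} is at least $a_i$, since
$\Ebf+\Wbf$ has norm at least one, and the second is nonnegative. Together with the
trial point $\Wbf=\mathbf 0$, this gives $a_i\le h\le b_i$. Thus $G_i$ maps admissible
vectors into the closed set $K_i$ of admissible vectors in $[a_i,b_i]^N$. It also
follows that the minimizing $\Wbf$ satisfies
\[
  \ip{\Wbf}{\Gam\Wbf}\le h-a_i\le\rho_ih.
\]
Now let $\gam'$ be admissible with $\gam'\le(1+\epsilon)\gam$, where $\epsilon\ge0$.
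Using this same $\Wbf$ as a trial point for $\gam'$ gives
$[G_i(\gam')]_n\le h+\epsilon\ip{\Wbf}{\Gam\Wbf}\le(1+\rho_i\epsilon)h$. Hence
\begin{equation}\label{eq:shrink}
  \gam'\le(1+\epsilon)\gam\ \Longrightarrow\
  G_i(\gam')\le(1+\rho_i\epsilon)\,G_i(\gam).
\end{equation}

\paragraph*{\bf Iteration}
Put $T=G_2\circ G_1$, $\rho=\rho_1\rho_2<1$ and $\epsilon=b_2/a_2-1$. Any two points
$\gam,\gam'\in K_2$ satisfy $\gam'\le(1+\epsilon)\gam$, so \eqref{eq:shrink} gives
$T^k\gam'\le(1+\rho^k\epsilon)T^k\gam$. Exchanging the two points, and using that all
components are at most $b_2$, we get
\begin{equation}\label{eq:diam}
  \|T^k\gam'-T^k\gam\|_\infty\le b_2\epsilon\rho^k,\qquad\gam,\gam'\in K_2.
\end{equation}
The iterates $\gam_1^k=T^k\gam_1^0$ lie in $K_2$ for $k\ge1$. Taking $\gam=\gam_1^1$ and
$\gam'=\gam_1^m$ in \eqref{eq:diam}, with $m\ge1$ arbitrary, shows that they form a Cauchy
sequence. Its limit $\gam_1^*\in K_2$ is a fixed point of $T$, because the maps
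\eqref{eq:G} are continuous. For the same reason, $\gam_2$ converges to
$\gam_2^*=G_1(\gam_1^*)$. Every admissible fixed point of $T$ lies in $K_2$, so
\eqref{eq:diam} gives uniqueness. Applied to $\gam_1^1$ and $\gam_1^*$, it also gives
\eqref{eq:rate}. \qed

\begin{thebibliography}{99}

\bibitem{FSRS}
A.~K. Fletcher, M.~Sahraee-Ardakan, S.~Rangan, and P.~Schniter,
``Expectation consistent approximate inference: Generalizations and convergence,''
arXiv:1602.07795, 2016.

\bibitem{OW}
M.~Opper and O.~Winther, ``Expectation consistent approximate inference,''
\emph{J. Mach. Learn. Res.}, vol.~6, pp. 2177--2204, 2005.

\bibitem{VAMP}
S.~Rangan, P.~Schniter, and A.~K. Fletcher, ``Vector approximate message passing,''
arXiv:1610.03082, 2016.

\bibitem{Yates}
R.~D. Yates, ``A framework for uplink power control in cellular radio systems,''
\emph{IEEE J. Sel. Areas Commun.}, vol.~13, no.~7, pp. 1341--1347, 1995.

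\bibitem{RVR}
P.~Rusmevichientong and B.~Van Roy, ``An analysis of turbo decoding with Gaussian
densities,'' in \emph{Advances in Neural Information Processing Systems 12}, 1999,
pp. 575--581.

\bibitem{Du}
J.~Du, S.~Ma, Y.-C. Wu, S.~Kar, and J.~M.~F. Moura, ``Convergence analysis of the
information matrix in Gaussian belief propagation,'' arXiv:1704.03969, 2017.

\bibitem{AT}
W.~N. Anderson, Jr. and G.~E. Trapp, ``Shorted operators. II,''
\emph{SIAM J. Appl. Math.}, vol.~28, no.~1, pp. 60--71, 1975.

\bibitem{Thompson}
A.~C. Thompson, ``On certain contraction mappings in a partially ordered vector space,''
\emph{Proc. Amer. Math. Soc.}, vol.~14, pp. 438--443, 1963.

\bibitem{HY}
C.-Y. Huang and R.~D. Yates, ``Rate of convergence for minimum power assignment
algorithms in cellular radio systems,'' \emph{Wireless Networks}, vol.~4,
pp. 223--231, 1998.

\bibitem{PC}
T.~Piotrowski and R.~L.~G. Cavalcante, ``The fixed point iteration of positive concave
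mappings converges geometrically if a fixed point exists: Implications to wireless
systems,'' arXiv:2110.11055, 2021.

\bibitem{LM}
P.-L. Lions and B.~Mercier, ``Splitting algorithms for the sum of two nonlinear
operators,'' \emph{SIAM J. Numer. Anal.}, vol.~16, no.~6, pp. 964--979, 1979.

\bibitem{Manoel}
A.~Manoel, F.~Krzakala, G.~Varoquaux, B.~Thirion, and L.~Zdeborov\'a, ``Approximate
message-passing for convex optimization with non-separable penalties,''
arXiv:1809.06304, 2018.

\bibitem{GB}
P.~Giselsson and S.~Boyd, ``Linear convergence and metric selection for
Douglas--Rachford splitting and ADMM,'' \emph{IEEE Trans. Autom. Control}, vol.~62,
no.~2, pp. 532--544, 2017.

\bibitem{GAK}
C.~Gerbelot, A.~Abbara, and F.~Krzakala, ``Asymptotic errors for convex penalized linear
regression beyond Gaussian matrices,'' arXiv:2002.04372, 2020.

\end{thebibliography}
\end{document}
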